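\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Maximal conversion of extremely high energy neutrinos in dark matter halos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest probability with which an active neutrino can be
converted into a sterile one in a medium that both refracts and absorbs, the
maximum being taken over all density profiles. The two-state problem is solved
exactly for any mixing angle, column density and ratio of absorption to
refraction. The probability has a ceiling, obtained in closed form, which no
amount of matter can overcome and which extends to any number of species.
Without absorption the solution gives the sharp form of the minimum width
condition, which lies below the value usually quoted. In a $CP$- and
flavor-symmetric neutrino halo, above the pole of the $Z$ resonance, the
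probability is below $157\sin^22\theta$ at any density, and below $0.44$ if
$\sin^22\theta\le0.014$.
\end{abstract}

\maketitle

Relic neutrinos clustered in a halo have long been discussed as a target for
extremely high energy (EHE) neutrinos, because of the large annihilation cross
section near the $Z$ pole \cite{Roulet,Zburst}. Horvat \cite{Horvat} proposed
that the same halo could also convert their flavor resonantly. For a cored
density profile he tested the resonance, damping and adiabaticity conditions one
at a time, and concluded that about half of the $\nu_e$'s from a central source
could become sterile, even at small mixing, if the density reached
$10^7\,{\rm cm}^{-3}$ or more. Related proposals have recently been made for
pseudo-Dirac neutrinos in an overdense relic background \cite{DMM} and for
neutrinos leaving a dark matter spike \cite{DGIP}.

The closest general result is the minimum width condition of Lunardini and
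Smirnov \cite{LS}. It states that for a small vacuum mixing angle $\theta$ a
conversion probability of $1/2$ requires a column density of at least
\begin{equation}
d_{\rm LS}=\frac{\pi}{2\sqrt2\,G_F\tan2\theta}\;.
\label{LS}
\end{equation}
This was obtained for a transparent medium by comparing uniform, monotonic,
step-like and castle-wall profiles, and it is quoted as valid for all profiles
\cite{BS}. Absorption, which is essential at EHE, was assessed in \cite{LS} by
comparing (\ref{LS}) with the absorption width. Naumov \cite{Naumov} solved the
evolution equation with absorption for constant and for adiabatically varying
density. These works leave open how large the conversion can be when the profile
is arbitrary.

Here we answer this question. The exact maximum at a given column density is
Eq.~(\ref{main}), and the maximum over all column densities is
Eq.~(\ref{ceiling}). We then extend the latter to any number of species and
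apply it to halos. The method is to construct a function of the state whose
growth is bounded for every profile, and then a profile that saturates the
bound. This idea comes from dynamic programming. It was used in the same way by
Khaneja {\it et al.} \cite{ROPE} for a different system, the transfer of spin
coherence with relaxation. Trade-offs between loss and modulation that are fixed
by the material alone are also known in optics \cite{Zanotto}.

We make no assumption about the shape of the halo. The density $N(x)\ge0$ along
the path may be any integrable function. The neutrino state obeys
\cite{Naumov}
\begin{equation}
i\psi'=\Big[H_0+V(x)-\frac i2\,\Gamma(x)\Big]\psi\;,
\label{evol}
\end{equation}
where the prime denotes $d/dx$ and $H_0={\rm diag}(m_i^2/2E_\nu)$. The potential
$V$ and the interaction rate $\Gamma\ge0$ act on the active components only.
Throughout, $P$ is the probability that a neutrino born active is found sterile
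without having scattered. Secondaries of degraded energy are not counted. We
concentrate on sterile channels because, for three active species, the
tree-level potential of a background of mass eigenstates is diagonal in the mass
basis and leaves the mixing unchanged \cite{DK}.

For a single active flavor we put $w=V-i\Gamma/2$ and describe the medium by
two numbers,
\begin{equation}
\eta=\frac{\Gamma}{2|w|}\;,\qquad \Phi=\int|w|\,dx\;.
\label{def}
\end{equation}
Both $V$ and $\Gamma$ are proportional to $N$. At a given energy and composition
the phase of $w$, and with it the loss factor $0\le\eta\le1$, is therefore
independent of the density. The width $\Phi$ is proportional to the column
density.

Let us first consider two states, $\nu_a=c\nu_1+s\nu_2$ and
$\nu_s=-s\nu_1+c\nu_2$. Here $c=\cos\theta$, $s=\sin\theta$, $t=\tan\theta$,
$0<\theta<\pi/4$, and $\Delta m^2\neq0$ may have either sign. We take $\eta<1$
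and return to $\eta=1$ later. To state the result we need the functions
\begin{equation}
R(h)=\sqrt{(h-1)^2+4\eta^2h}\;,\qquad
g(\rho,h)=s^2\,\frac{\rho R(h)-\eta(1+h\rho^2)}{t^2+h\rho^2}\;,
\label{g}
\end{equation}
\begin{equation}
\mu(\rho)\equiv g(\rho,1/\rho)=s^2\,
\frac{\sqrt{(1-\eta^2)(1-\rho)^2+\eta^2(1+\rho)^2}-\eta(1+\rho)}{t^2+\rho}\;.
\label{mu}
\end{equation}
For $A>0$, $B\ge0$ the quantity $\sqrt{A^2+B^2}-B$ grows with $A$ and falls with
$B$. Hence $\mu$ decreases strictly on $(0,1]$, down to $\mu(1)=0$.

For $0<\rho\le y<1$ define $h_y(\rho)$ by
\begin{equation}
g(\rho,h_y)=\mu(y)\;,\qquad 1<h_y\le1/\rho\;,
\label{root}
\end{equation}
which becomes a quadratic equation on squaring. The function
$(t^2+h\rho^2)[g(\rho,h)-\mu(y)]$ is convex in $h$, because $R$ is. It is
negative at $h=1$ and non-negative at $h=1/\rho$. The root therefore exists, is
unique, and has $\partial g/\partial h>0$, so that it depends smoothly on $\rho$
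and $y$.

We shall prove that the least upper bound of $P$ over all profiles of width at
most $\Phi>0$ is
\begin{equation}
P_{\max}(\Phi)=\sin^22\theta\,\inf_{t^2<y<1}\exp\big[\,2\mu(y)\Phi+I(y)\,\big]\;,
\label{main}
\end{equation}
where
\begin{equation}
I(y)=\int_{t^2}^{y}\Big[\frac{2}{t^2+\rho}
-\frac{2\rho\,h_y(\rho)}{t^2+\rho^2h_y(\rho)}\Big]\,d\rho\;.
\label{I}
\end{equation}
The result does not depend on $\Delta m^2$ or on the sign of $V$.

We begin with the upper bound. Let $\psi_{1,2}$ be the amplitudes of the vacuum
mass eigenstates, and put $p_i=|\psi_i|^2$, $u_1=c\psi_1$, $u_2=s\psi_2$ and
\begin{equation}
\rho=|u_2/u_1|=t\sqrt{p_2/p_1}\;.
\label{rho}
\end{equation}
Thus $\rho=t^2$ for $\nu_a$ and $\rho=1$ for $\nu_s$. The vacuum term does not
change $p_i$, and (\ref{evol}) gives $p_i'=2\,{\rm Im}[w\,u_i^*(u_1+u_2)]$. For
any number $h>0$ it follows that
\begin{equation}
p_1'+hp_2'=-2\eta|w|\big(|u_1|^2+h|u_2|^2\big)
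+2\,{\rm Im}\big[(hw-w^*)\,u_2^*u_1\big]\;.
\end{equation}
Since $|hw-w^*|=|w|R(h)$ and $p_1+hp_2=p_1(t^2+h\rho^2)/t^2$, we have
\begin{equation}
\frac{p_1'+hp_2'}{p_1+hp_2}\;\le\;2|w|\,g(\rho,h)\;,
\label{rate}
\end{equation}
with equality for a suitable relative phase of $\psi_1$ and $\psi_2$.

Now let $h$ be a continuous function of $\rho$, and define
\begin{equation}
F[h]=\frac{p_1}{c^2}\,\exp\int_{t^2}^{\rho}
\frac{2\xi\,h(\xi)\,d\xi}{t^2+\xi^2h(\xi)}\;.
\label{F}
\end{equation}
This equals $1$ at the source. From $2\rho'/\rho=p_2'/p_2-p_1'/p_1$ one finds
that $(\ln F)'$ is exactly the left side of (\ref{rate}), with $h=h(\rho)$. For
the choice $\hat h=\max(1,1/\rho)$ the integral is elementary:
\begin{equation}
\sin^22\theta\;F[\hat h]=
\begin{cases}
\big(s\sqrt{p_1}+c\sqrt{p_2}\,\big)^2, & \rho\le1\;,\\
p_1+p_2\;, & \rho\ge1\;.
\end{cases}
\label{env}
\end{equation}
In both cases this is at least $P=|-s\psi_1+c\psi_2|^2$.

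Next extend $h_y$ to $\rho>y$ by setting $h_y=\hat h$ there. Then
$g(\rho,h_y)\le\mu(y)$ for all $\rho$. For $\rho\le y$ this is (\ref{root}). For
$y\le\rho\le1$ it holds because $\mu$ decreases, and for $\rho\ge1$ because
$g(\rho,1)\le0$. Integrating (\ref{rate}) we obtain
$F[h_y]\le e^{2\mu(y)\Phi}$.

The end points $\rho=0,\infty$ cause no difficulty in this step. For $\rho\ge1$,
$F$ is a multiple of $p_1+p_2$. For $\rho\le1$ we have $\rho h_y\le1$, so $F$ is
locally Lipschitz in $\psi$. At almost every point where $\psi_2=0$ one has
$|\psi_2|'=0$, and there $F'$ has the sign of $p_1'\le0$.

The integrand in (\ref{F}) increases with $h$, and $h_y\le\hat h$ with equality
beyond $y$. Hence $F[\hat h]\le e^{I(y)}F[h_y]$, with equality for $\rho\ge y$.
Altogether,
\begin{equation}
P\;\le\;\sin^22\theta\,F[\hat h]\;\le\;\sin^22\theta\,e^{I(y)}F[h_y]
\;\le\;\sin^22\theta\,e^{I(y)+2\mu(y)\Phi}
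\label{chain}
\end{equation}
for every profile and every $y$ in $(t^2,1)$.

It remains to show that the bound can be approached. Fix $y$, and suppose for
the moment that the relative phase is kept at the value that gives equality in
(\ref{rate}) for $h=h_y(\rho)$. As functions of $h$, the two sides of
(\ref{rate}) then touch at $h_y$, so their derivatives agree there. The
derivative of the left side is $2t^2\rho\rho'/(t^2+h\rho^2)^2$, and that of the
right side is positive. Therefore $\rho$ rises from $t^2$ to $y$ within the
finite width
\begin{equation}
\Phi_y=\int_{t^2}^{y}\frac{t^2\rho\,d\rho}
{(t^2+\rho^2h_y)^2\;\partial_hg(\rho,h_y)}\;.
\label{Phiy}
\end{equation}
At the end of this trajectory the last two inequalities in (\ref{chain}) are
equalities.

The required phase can be supplied by the profile itself, as in parametric
resonance \cite{param}. Divide the width into $n$ shells of width
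$\epsilon=\Phi_y/n$, each so thin that the vacuum phase acquired inside it is
below $\epsilon^2$. Precede each shell by an empty gap shorter than one
oscillation length. The gap leaves $p_{1,2}$ unchanged and can set the relative
phase to any value; we choose the value on the trajectory just described. With
the phase prescribed, $|\psi_{1,2}|$ obey linear equations with smooth
coefficients, and each shell advances them by a step $\epsilon$ with an error
$O(\epsilon^2)$. The total error is $O(1/n)$. A last gap makes
$\psi_2/\psi_1$ negative, which turns the first inequality in (\ref{chain}) into
an equality. This proves (\ref{main}) for $\Phi=\Phi_y$.

The function $\Phi_y$ is continuous and tends to zero as $y\to t^2$. A width
that is not one of its values must therefore exceed all of them. For such a
width the same profiles show that $P_{\max}\ge\sin^22\theta\,e^{I(y)}$ for every
$y$. This meets the upper bound (\ref{chain}) as $y\to1$, where $\mu(y)\to0$,
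and the proof of (\ref{main}) is complete.

Let us now remove the restriction on the width. The argument just given shows
that the least upper bound of $P$ over all profiles is
$P_\infty=\sin^22\theta\,\lim_{y\to1}e^{I(y)}$. In this limit (\ref{root})
becomes $\rho R=\eta(1+h\rho^2)$, or $\rho(h-1)=\eta(1-h\rho^2)$. Thus $h_y$
tends to
\begin{equation}
h_1(\rho)=\frac{\eta+\rho}{\rho\,(1+\eta\rho)}\;,
\label{h1}
\end{equation}
and the limit may be taken under the integral (\ref{I}), whose integrand is
bounded.

With $\Pi=\rho^2+\eta(1+t^2)\rho+t^2$, the second fraction in (\ref{I}) becomes
$[d\Pi/d\rho+\eta(1-t^2)]/\Pi$. Since $\Pi(t^2)=t^2\Pi(1)$, the logarithmic
terms add up to $-\ln\sin^22\theta$, and
$\ln P_\infty=-\eta(1-t^2)\int_{t^2}^1d\rho/\Pi$. The substitution
$\rho=t\tan(\beta/2)$ then gives
\begin{align}
P_\infty&=\exp\Big[-\eta\cos2\theta\int_{2\theta}^{\pi-2\theta}
\frac{d\beta}{\sin2\theta+\eta\sin\beta}\Big]\nonumber\\
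&=\exp\Big[-\frac{2\eta\cos2\theta}{\sqrt{\sin^22\theta-\eta^2}}\,
\arccos\frac{\eta+\sin^22\theta}{(1+\eta)\sin2\theta}\Big]\;.
\label{ceiling}
\end{align}
For $\sin2\theta<\eta$ one replaces $\arccos$ by ${\rm arccosh}$ and reverses
the sign under the square root. No density, size or shape of the medium gives a
larger probability than (\ref{ceiling}).

The first line shows that $P_\infty$ increases with $\theta$ and decreases with
$\eta$. For a purely absorbing medium, $\eta=1$, we have $g(\rho,\hat h)\le0$
everywhere, so that (\ref{env}) gives $P\le\sin^22\theta$ directly. This is the
depth of vacuum oscillations, and it agrees with (\ref{ceiling}). A simple bound
for any $\eta>0$ follows by using $\rho h_1\ge\eta$ in (\ref{I}) and extending
the integral to infinity:
\begin{equation}
P_\infty\;\le\;\Big(\frac{1+\eta}{2\eta}\Big)^2\sin^22\theta\;.
\label{simple}
\end{equation}

At small mixing the ceiling can be reached without shells. In a uniform layer at
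the resonance density
$P=(\Omega/\omega)^2e^{-\Gamma x/2}\sin^2(\omega x/2)$, where
$\Omega=|\Delta m^2|\sin2\theta/2E_\nu$ and $\omega^2=\Omega^2-\Gamma^2/4$
\cite{Naumov}. Its maximum over $x$ is
\begin{equation}
\exp\Big[-\frac{2\arccos(1/q)}{\sqrt{q^2-1}}\Big]\;,\qquad q=\frac{2\Omega}{\Gamma}\;.
\end{equation}
This is also the limit of (\ref{ceiling}) for $\theta,\eta\to0$ at fixed
$\sin2\theta/\eta=q$. In that limit the uniform resonant layer is therefore
optimal among all profiles. The damping criterion of \cite{Horvat} is $q>1$. We
see that $q=1$ allows only $P=e^{-2}$, and that $P=1/2$ requires
$q\gtrsim3.9$.

For a transparent medium, $\eta=0$, the integrand of (\ref{Phiy}) is
$1/[c^2(t^2+\rho^2)]$. The angle $\arctan\sqrt{p_2/p_1}$ then grows as
$\theta+sc\,\Phi$, and (\ref{env}) gives
\begin{equation}
P_{\max}=\sin^2\min\Big(\frac\pi2\,,\;2\theta+\frac\Phi2\sin2\theta\Big)\;.
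\label{speed}
\end{equation}
As an upper bound this is a speed limit of the Mandelstam--Tamm type \cite{MT}.
It holds for any absorbing medium, even of varying composition, because
$|\psi_2|'\le sc\,|w|\sqrt{1-p_2}$ and $\sqrt P\le\sin(\theta+\arcsin|\psi_2|)$.

With $\Phi=\sqrt2\,G_Fd$ and $\theta<\pi/8$, the exact threshold for $P=1/2$ in
a transparent medium is thus
\begin{equation}
d_{\min}=\frac{\pi-8\theta}{2\sqrt2\,G_F\sin2\theta}
=\frac{1-8\theta/\pi}{\cos2\theta}\;d_{\rm LS}\;.
\label{dmin}
\end{equation}
This confirms (\ref{LS}) for all profiles at leading order in $\theta$. At any
nonzero angle, however, $\cos2\theta\ge1-4\theta/\pi$ shows that some profiles
need less than $d_{\rm LS}$. At $\sin2\theta=0.3$, the edge of the range adopted
in \cite{LS}, one has $d_{\min}=0.64\,d_{\rm LS}$.

We turn next to an arbitrary number of active and sterile species, with $V$ and
$\Gamma$ Hermitian matrices that may vary freely along the path. Let $Q$ project
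on the mostly sterile mass eigenstates, so that $[Q,H_0]=0$. Suppose there are
constants $0<\eta\le1$ and $0<\theta<\pi/4$ such that at every point:
\begin{itemize}
\item[(i)] $|\langle V\rangle|\le\kappa\langle\Gamma\rangle/2$ in every state,
where $\kappa=\sqrt{1-\eta^2}/\eta$;
\item[(ii)] $\langle Q\rangle\le s^2$ in every normalized active state, and
$\langle1-Q\rangle\le s^2$ in every normalized sterile state;
\item[(iii)] $\langle\chi_2|\Gamma|\chi_2\rangle\le
t^2\langle\chi_1|\Gamma|\chi_1\rangle$ for all unit vectors with $Q\chi_1=0$
and $Q\chi_2=\chi_2$.
\end{itemize}
Condition (iii) follows from (ii) when all active flavors are absorbed equally.
We claim that the total probability of conversion into sterile states is again
at most (\ref{ceiling}). The two-state case shows that no smaller function of
$\theta$ and $\eta$ can serve as a bound.

To prove this, put $\psi_1=(1-Q)\psi$, $\psi_2=Q\psi$, $p_i=\|\psi_i\|^2$ and
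$\rho=t\sqrt{p_2/p_1}$. Let $K=(\Gamma/2)^{1/2}$ and $u_i=K\psi_i$. By (i),
$V=KBK$ with $B$ Hermitian and $\|B\|\le\kappa$. Eq.~(\ref{evol}) now gives
\begin{equation}
\tfrac12(p_1'+hp_2')=-\|u_1\|^2-h\|u_2\|^2
+{\rm Im}\,\langle u_2|(h-1)B-i(h+1)|u_1\rangle\;.
\end{equation}
The operator in the last term has norm at most
$\sqrt{\kappa^2(h-1)^2+(h+1)^2}=R(h)/\eta$. For $0<\rho\le1$ and $h=h_1(\rho)$
this equals $1/\rho+h_1\rho$, and the resulting bound factorizes:
\begin{equation}
\tfrac12(p_1'+h_1p_2')\;\le\;
-\Big(\|u_1\|-\frac{\|u_2\|}{\rho}\Big)\Big(\|u_1\|-h_1\rho\,\|u_2\|\Big)\;.
\end{equation}
By (iii) $\|u_2\|\le\rho\|u_1\|$, and $h_1\rho^2\le1$, so both factors are
non-negative. For $\rho\ge1$ we have $h_1=1$ and $(p_1+p_2)'\le0$. Hence
$F[h_1]$ never increases. At the source $p_1+p_2=1$ and $p_2\le s^2$. Since
$h_1\ge1$, $F[h_1]$ does not decrease with $p_2$ along this line, and so it
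starts from a value not above $1$.

We must also check that (\ref{env}) still bounds $P$. This is obvious for
$\rho\ge1$. Otherwise let $\chi$ be the unit vector along the sterile part of
$\psi$, and write $\|(1-Q)\chi\|=\sin\alpha$, where $\alpha\le\theta$ by (ii).
Then $\sqrt P\le\sqrt{p_1}\sin\alpha+\sqrt{p_2}\cos\alpha$. For $\rho\le1$ the
right side increases with $\alpha$ up to $\alpha=\theta$, as required. The first
two inequalities of (\ref{chain}), taken at $y=1$, now give $P\le P_\infty$.

Let us apply this to a halo of slow relic neutrinos of common mass $m_\nu$, and
put $z=2m_\nu E_\nu/M_Z^2$. We take the halo to be $CP$ and flavor symmetric,
with $N$ the density of the weakly interacting component of each of the six
species. The $u$- and $s$-channel $Z$ exchanges give the potential of \cite{LS},
written here with an energy-dependent width:
\begin{equation}
V=\sqrt2\,G_FN\Big[\frac1{1+z}+\frac{z-1}{D}\Big]\;,\qquad
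D=(z-1)^2+\gamma^2z^2\;,
\label{V}
\end{equation}
where $\gamma=\Gamma_Z/M_Z=0.0274$. The potential $\propto T_\nu^2/E_\nu$ used
above the pole in \cite{Horvat} is that of a massless gas. It exceeds (\ref{V})
by a factor of order $m_\nu/T_\nu$, which makes damping appear less important
than it is.

We need only a lower bound on $\Gamma$, so it suffices to keep some of the
lowest-order channels \cite{Roulet}. Annihilation into hadrons has cross section
$2\sqrt2\,G_F\gamma_hz/D$, where we round $\gamma_h=\Gamma_{\rm had}/M_Z$ down
to $0.018$. Elastic scattering on each of the three neutrino flavors contributes
at least $\sigma_0z/(1+z)$, with $\sigma_0=G_F^2M_Z^2/2\pi$. Each of the two
antineutrinos of different flavor contributes $\sigma_0[J(z)+4rJ(z/r)]$ through
$Z$ and $W$ exchange, where $r=M_W^2/M_Z^2=0.777$ and
\begin{equation}
J(z)=\int_0^z\frac{(1-\xi/z)^2}{(1+\xi)^2}\,d\xi\;\ge\;\frac{z}{3(1+z)}\;.
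\end{equation}
The last step is Chebyshev's integral inequality for two decreasing functions.
Since $[3+\frac23(1+4r)]\,\sigma_0/(2\sqrt2\,G_F)$ exceeds $b=0.031$, we obtain
\begin{equation}
\frac\Gamma2\ge\sqrt2\,G_FN\Big[\frac{\gamma_hz}{D}+\frac{bz}{1+z}\Big]\;,\qquad
\frac{2|V|}{\Gamma}\le\frac{|2(z-1)+\gamma^2z|}{\gamma_h(1+z)+bD}\;.
\end{equation}
For $z\ge1$ the last denominator is at least $2\gamma_h$, and also at least
$(z-1)(\gamma_h+\sqrt{8b\gamma_h}\,)$. Therefore
\begin{equation}
\frac{2|V|}{\Gamma}\le\frac{2+\gamma^2}{\gamma_h+\sqrt{8b\gamma_h}}
+\frac{\gamma^2}{2\gamma_h}<23.7\;,\qquad \eta>\frac1{24}\;.
\label{eta}
\end{equation}

By (\ref{simple}), $P<157\sin^22\theta$ at every energy above the pole. For the
two ends of the range of mixing considered in \cite{Horvat}, Eq.~(\ref{ceiling})
gives
\begin{equation}
P<0.23\quad(\sin^22\theta=3.5\times10^{-3})\;,\qquad
P<0.44\quad(\sin^22\theta=1.4\times10^{-2})\;.
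\label{numbers}
\end{equation}
A symmetric halo thus cannot convert half of the flux at these angles. This
holds for any density, any $\Delta m^2$ and any number of sterile states.

Finally we drop the $CP$ symmetry, so that $\eta$ may be much smaller, and use
the Tremaine--Gunn constraint \cite{TG} instead. For gravitationally bound
neutrinos it limits each of the six densities to
$N_{\max}=(m_\nu v_{\rm esc})^3/6\pi^2$. In a spherical halo of total mass $M$
and central escape velocity $v_0$, one has
$v_{\rm esc}^2\le\min(v_0^2,\,2G_NM/x)$ at a distance $x$ from the center. Hence
$\int_0^\infty N_{\max}\,dx\le m_\nu^3G_NMv_0/\pi^2$, whatever the mass profile.

In units of $\sqrt2\,G_FN_{\max}$, the asymmetry term contributes at most $3$ to
$|w|$, the $u$ channel at most $1$, the $s$ channel at most
$\sqrt{1+\gamma^2}/\gamma<37$, and the remaining scattering less than $1$. For a
central source, at any energy,
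\begin{equation}
\Phi<9\times10^{-3}\Big(\frac{m_\nu}{0.1\,{\rm eV}}\Big)^3
\Big(\frac{M}{10^{15}M_\odot}\Big)\Big(\frac{v_0}{5000\,{\rm km/s}}\Big)\;.
\label{TG}
\end{equation}
For two-state mixing, (\ref{speed}) implies $P\le(1+\Phi/2)^2\sin^22\theta$.
With the laboratory limit $m_\nu<0.45$~eV \cite{KATRIN}, a cluster with the
parameters displayed in (\ref{TG}) can at most double the depth of vacuum
oscillations. The strong conversion in clusters envisaged in \cite{LS} is
therefore not available at small mixing for the masses now allowed.

In conclusion, we have found the exact maximum of the two-state conversion
probability over all density profiles, as a function of the mixing angle, the
width and the loss factor. Its transparent limit is the sharp minimum width
condition (\ref{dmin}). Its limit of large width is the ceiling
(\ref{ceiling}), which also holds for any number of species under conditions
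(i)--(iii). These results are exact consequences of (\ref{evol}) and do not
depend on the origin of $V$ and $\Gamma$, so they also cover new interactions
with dark matter. The numbers (\ref{eta})--(\ref{TG}) rest in addition on
lowest-order electroweak amplitudes. They show that, in a symmetric halo above
the $Z$ pole, the conversion at small mixing is limited by absorption however
strongly the neutrinos cluster.

\end{document}
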